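\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
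\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Nearly optimal phase-factor evaluation for symmetric quantum signal processing in all parameter regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of finding phase factors in symmetric quantum signal processing (QSP). For a target polynomial $f$ of degree $d$ and accuracy $\epsilon$, the fastest algorithms with a guarantee sample on a grid of size about $d/\eta$, where $\eta=1-\norm{f}_\infty$. In the fully-coherent regime $\eta=0$, this size becomes $d/\epsilon$. We give a deterministic algorithm for every target with $\norm{f}_\infty\le1$ that uses $d\log(1/\epsilon)$ bit operations, up to factors polynomial in $\log d$ and $\log\log(1/\epsilon)$. This is optimal up to such factors. When $\eta>0$, the algorithm also approximates the maximal solution, at a cost nearly linear in $\log(1/\eta)$. The main step reduces the construction of the complementary polynomial to fast Fourier transforms of length $\Or(d)$ and independent problems of degree $\Or(\log(d/\epsilon))$. We also prove that Newton's method, which is observed to be robust in all parameter regimes, has no comparable guarantee. There are targets of arbitrarily small norm for which its second step from the standard initial guess does not exist.
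\end{abstract}

\section{Introduction}

Quantum signal processing (QSP)~\cite{LowChuang,GSLW} turns a scalar polynomial $f$ into a quantum circuit for the matrix function $f(A)$. The circuit is specified by a list of real phase factors, which must be computed on a classical computer beforehand. The admissible polynomials are the following.

\begin{definition}[Target polynomial]
A \emph{target polynomial} of degree at most $d$ is a polynomial $f\in\RR[x]$ with $\deg f\le d$, parity $d\bmod 2$, and $\norm{f}_\infty:=\max_{x\in[-1,1]}\abs{f(x)}\le1$. It has \emph{gap} $\eta$ if $\norm{f}_\infty\le1-\eta$, and it is \emph{fully-coherent} if $\norm{f}_\infty=1$.
\end{definition}

Phase factors $\Psi\in\RR^{d+1}$ determine a polynomial $g(x,\Psi)$, defined in Section~\ref{sec:qsp}. If $\Psi$ is symmetric, it is described by $\wt d=\lceil(d+1)/2\rceil$ reduced phase factors $\Phi$. Matching the Chebyshev coefficients $c$ of $f$ then gives a square nonlinear system
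\begin{equation}\label{eq:obj}
F(\Phi)=c.
\end{equation}
Targets with little or no gap arise in Hamiltonian simulation~\cite{Martyn} and in time-marching solvers for differential equations~\cite{Fang}. For such targets, \eqref{eq:obj} is ill-conditioned.

Dong, Lin, Ni and Wang~\cite{Newton} showed numerically that Newton's method started from $\Phi=\mathbf0$ solves \eqref{eq:obj} in a few iterations, even when the gap is $10^{-9}$. Each iteration builds the Jacobian in $\Or(d^2\log d)$ operations and solves a dense linear system. They left the explanation of this convergence open. Later algorithms are faster and come with proofs, but their cost grows polynomially in $1/\eta$.

This work removes the trade-off between speed and robustness. Let $\MM(L)=L\log L$ be the cost of multiplying two $L$-bit numbers, and set
\[
\mathsf T(d,L):=d\,\MM(L)\,\bigl(\log^2d+\polylog L\bigr).
\]
All implied constants and exponents in this paper are absolute.

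\begin{theorem}[Phase factors in all parameter regimes]\label{thm:main}
Let $d\ge2$ and $\epsilon,\eta\in(0,1/2]$. There is a deterministic algorithm that takes the Chebyshev coefficients of a target polynomial $f$ of degree at most $d$ and has the following properties.
\begin{enumerate}
\item[(i)] For every such $f$, including fully-coherent ones, it returns symmetric phase factors $\Psi\in\RR^{d+1}$ with $\norm{g(\cdot,\Psi)-f}_\infty\le\epsilon$. It uses $\Or(\mathsf T(d,L))$ bit operations, where $L=\log_2(d/\epsilon)$.
\item[(ii)] Given a gap $\eta$ for $f$, it returns symmetric phase factors with $\norm{\Psi-\Psi^\star}_\infty\le\epsilon$, where $\Psi^\star$ is the maximal solution. It uses $\Or(\mathsf T(d,L))$ bit operations, where $L=\log_2(d/(\eta\epsilon))$.
\end{enumerate}
The working precision is $\Or(L)$ bits, except in subproblems of degree $\Or(L)$, where it is $\Or(L\log L)$ bits. Conversely, any algorithm that attains the accuracy in \textup{(i)} must output at least $\wt d\log_2(1/\epsilon)-1$ bits for some $f$.
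\end{theorem}

For example, if $1/\epsilon$ is polynomial in $d$, a fully-coherent target costs the equivalent of $\Or(d\log^2d)$ operations on $\Or(\log d)$-bit words. This is the cost of one evaluation of $F$ by fast polynomial multiplication. More specifically, we show the following.
\begin{enumerate}
\item The outer factor of a positive trigonometric polynomial can be computed in bit complexity nearly linear in the size of the data (Theorem~\ref{thm:outer}). This is the main new ingredient. It replaces one factorization of high degree by many independent factorizations of degree $\Or(L)$.
\item An approximate outer factor suffices for fast layer stripping, with a forward error bound whose constant is independent of $d$ (Lemma~\ref{lem:forward}).
\item Newton's method from $\Phi=\mathbf0$ can break down, however small $\norm{f}_\infty$ is (Theorem~\ref{thm:newton}). Hence its observed robustness does not extend to all targets.
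\end{enumerate}

\vspace{1em}
\noindent\textbf{Related works:}

The first algorithms with a guarantee compute all roots of $1-f^2$~\cite{GSLW,Haah}. They need no gap, but the analysis in~\cite{Haah} uses $\Or(d\log(d/\epsilon))$ bits of precision and gives $d^3\polylog(d/\epsilon)$ time. The variants in~\cite{Chao,Ying} work well in experiments, without a proof of stability. Iterative methods~\cite{DMWL,WDL,iQSP,Newton} are known to converge when $\norm{f}_\infty=\Or(1/d)$ or when $\norm{c}_1$ is below a constant.

The link between QSP and nonlinear Fourier analysis~\cite{AMT} led to the two-stage algorithms surveyed in~\cite{Lin}. The first stage finds an outer complementary polynomial from the Fourier coefficients of $\log(1-f^2)$. The Weiss algorithm~\cite{ALMTW} and the algorithm of Berntson and S\"underhauf~\cite{BS} do this on a uniform grid of $\Or(d\eta^{-1}\log(d/(\eta\epsilon)))$ points. A fully-coherent target is first rescaled, so that $\eta$ is of order $\epsilon$. Peng~\cite{Peng} obtains the same coefficients from a logarithmic derivative, and lists targets with norm near $1$ as future work.

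The second stage inverts a nonlinear Fourier transform. Its cost was reduced from $\Or(d^4)$ in~\cite{ALMTW} to $\Or(d^2)$ in~\cite{NiYingFast}, and then to $\Or(d\log^2d)$ by the inverse nonlinear fast Fourier transform (INLFFT) of Ni, Sarkar, Ying and Lin~\cite{NSYL}. Ni and Ying~\cite{NiYingStab} recently proved that INLFFT needs only $\Or(\log(d/(\eta\epsilon)))$ bits. We use INLFFT as our second stage, and our improvement lies in the first. Table~\ref{tab:compare} compares the total costs.

\begin{table}[htbp]
\centering
\begin{tabular}{lccc}
\hline
Method & Gap $\eta$ & Fully-coherent & Guarantee\\
\hline
Root finding~\cite{Haah} & $d^3$ & $d^3$ & yes\\
Newton, dense solve~\cite{Newton} & $d^3$ per step & $d^3$ per step & no (Theorem~\ref{thm:newton})\\
Weiss and Half-Cholesky~\cite{NiYingFast} & $d^2+d/\eta$ & $d^2+d/\epsilon$ & yes\\
Weiss and INLFFT~\cite{NSYL,NiYingStab} & $d/\eta$ & $d/\epsilon$ & yes\\
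This work & $d$ & $d$ & yes\\
\hline
\end{tabular}
\caption{Cost of finding phase factors, omitting powers of $\log d$, $\log(1/\epsilon)$ and $\log(1/\eta)$.}
\label{tab:compare}
\end{table}

The first stage is a case of spectral factorization, for which Wilson's iteration~\cite{Wilson} and Graeffe-type iterations~\cite{BFGM} are classical. Their steps can be made fast in exact arithmetic, but we know of no nearly linear bit complexity bound for them. The closest precedent for our reduction is due to Moroz~\cite{Moroz}. He replaces a polynomial by local approximants whose degree is proportional to the precision, and factors them with Pan's algorithm~\cite{Pan}. His applications are multipoint evaluation and root isolation, and the cost of the latter depends on the conditioning of the roots. Our local approximants are periodic and preserve positivity. We merge their filtered logarithms, so the conditioning of the roots plays no role.

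\vspace{1em}
\noindent\textbf{Organization:}

Section~\ref{sec:prelim} recalls symmetric QSP, explains the difficulty caused by a small gap, and fixes the model of computation. Section~\ref{sec:method} develops the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:newton} constructs the targets on which Newton's method fails. The solver for the low-degree subproblems is analyzed in Appendix~\ref{app:local}.

\section{Preliminaries}\label{sec:prelim}

We write $\TT$ for the unit circle and $\norm{\cdot}_2$ for the $L^2$ norm with respect to normalized arc length. The Fourier coefficients of a $2\pi$-periodic function $w$ are $\wh w(k)$. For a real Laurent polynomial we put $p^*(z)=p(1/z)$, and $\norm{p}_1$ is the sum of the moduli of the coefficients of $p$. Matrices carry the operator norm.

\subsection{Symmetric phase factors and complementary polynomials}\label{sec:qsp}

Let $X,Y,Z$ be the Pauli matrices and $W(x)=e^{\I\arccos(x)X}$. Following~\cite{Newton}, define
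\[
U(x,\Psi)=e^{\I\psi_0Z}\prod_{j=1}^d\bigl[W(x)e^{\I\psi_jZ}\bigr],\qquad g(x,\Psi)=\Im\langle0|U(x,\Psi)|0\rangle .
\]
The phase factors are \emph{symmetric} if $\psi_j=\psi_{d-j}$ for all $j$. Since each factor is unitary,
\begin{equation}\label{eq:lip}
\norm{g(\cdot,\Psi)-g(\cdot,\Psi')}_\infty\le n\norm{\Psi-\Psi'}_\infty,\qquad n:=d+1.
\end{equation}

We use an equivalent product of real polynomial matrices,
\[
\Theta_k[\Psi](z)=\prod_{j=0}^{k-1}\bigl[R(\psi_j)S(z)\bigr],\qquad
R(\psi)=\begin{pmatrix}\cos\psi&-\sin\psi\\ \sin\psi&\cos\psi\end{pmatrix},\qquad
S(z)=\begin{pmatrix}1&0\\0&z\end{pmatrix}.
\]
We drop $k$ when it equals the length of $\Psi$. The matrix $\Theta_k$ is unitary on $\TT$. For $k\ge1$,
\begin{equation}\label{eq:theta0}
\det\Theta_k=z^k,\qquad\Theta_k(0)e_2=0,\qquad(\Theta_k(0))_{11}=\prod_{j<k}\cos\psi_j .
\end{equation}
Choose a unitary $\Gamma$ with $\Gamma X\Gamma^\dagger=-Z$ and $\Gamma Z\Gamma^\dagger=-Y$. For $x=\cos\theta$ and $z=e^{2\I\theta}$ we have $\Gamma U\Gamma^\dagger=e^{-\I d\theta}\Theta_nS^{-1}$. As $U\in\mathrm{SU}(2)$, we have $g=\operatorname{tr}(ZU)/(2\I)$, and therefore
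\begin{equation}\label{eq:link}
g(\cos\theta,\Psi)=\Re\bigl[e^{-\I d\theta}\,(\Theta_n[\Psi](e^{2\I\theta}))_{21}\bigr].
\end{equation}

Given a target $f$, define $b$ by $b(e^{2\I\theta})=e^{\I d\theta}f(\cos\theta)$. A term $T_k$ of $f$ contributes $(z^{(d+k)/2}+z^{(d-k)/2})/2$. Thus $b$ is a real polynomial of degree at most $d$ with $z^db^*=b$. The next lemma is the standard layer stripping result~\cite{Tsai,AMT} in our notation.

\begin{lemma}[Layer stripping]\label{lem:strip}
Let $a,b$ be real polynomials of degree at most $d$ with $a(0)>0$ and $\abs a^2+\abs b^2=1$ on $\TT$. There is a unique $\Psi\in(-\pi/2,\pi/2)^n$ with $\Theta_n[\Psi]e_1=(a,b)^\top$. If $z^db^*=b$, then $\Psi$ is symmetric.
\end{lemma}

\begin{proof}
Evaluation at $z=0$ forces $\tan\psi_0=b(0)/a(0)$. With this choice, $(R(\psi_0)S)^{-1}(a,b)^\top$ is a polynomial vector of unit length on $\TT$, and its first entry is positive at $0$. It equals $e_1$ if $d=0$. If $d\ge1$, its degree is at most $d-1$, because the coefficient $a_0a_d+b_0b_d$ of $z^d$ in $aa^*+bb^*$ vanishes. Induction gives existence and uniqueness.

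The matrix $G=\Theta_nS^{-1}$ is unitary on $\TT$ with determinant $z^d$, so $G_{12}=-z^db^*$. Reversing $\Psi$ replaces $G$ by $ZG^\top Z$, whose first column is $(a,z^db^*)^\top$. Symmetry now follows from uniqueness.
\end{proof}

By \eqref{eq:link}, any such \emph{complementary polynomial} $a$ yields symmetric phase factors with $g(\cdot,\Psi)=f$.

\subsection{The outer factor and its cost near the fully-coherent regime}

Let $w$ be a real trigonometric polynomial of degree at most $d$ with $0<\eta\le w\le1$. By the Fej\'er--Riesz theorem, there is a unique polynomial $a$ of degree at most $d$ such that $\abs{a(e^{\I t})}^2=w(t)$, $a(0)>0$, and $a$ has no zeros in the closed unit disk. This \emph{outer factor} satisfies
\begin{equation}\label{eq:outer}
a(z)=\exp\Bigl(\frac{\ell_0}{2}+\sum_{k\ge1}\ell_kz^k\Bigr)\quad(\abs z<1),\qquad\ell_k:=\wh{\log w}(k).
\end{equation}
In particular, $\abs{\ell_k}\le\log(1/\eta)$, $a(0)\ge\sqrt\eta$, and $\abs a\le1$ in the disk.

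If $f$ has gap $\eta$, then $w(t)=1-\abs{b(e^{\I t})}^2$ is even and satisfies $\eta\le w\le1$. Its outer factor is real. The phase factors that Lemma~\ref{lem:strip} assigns to this factor form the \emph{maximal solution} $\Psi^\star$~\cite{WDL,ALMTW}.

Only $\Or(d)$ of the numbers $\ell_k$ are needed, but $\log w$ is hard to integrate. Already for $f=(1-\eta)T_d$, it has singularities at distance $\Theta(\sqrt\eta/d)$ from the real axis. A uniform grid that resolves them has size polynomial in $1/\eta$. Root finding handles these singularities exactly, but its known precision bounds grow at least linearly with the degree. We will apply root finding only to polynomials whose degree is at most proportional to the precision that we need anyway.

\subsection{Model of computation and approximate factorization}\label{sec:model}

We count bit operations and use fixed-point numbers. Input coefficients can be read to $\Or(L)$ bits. An arithmetic operation on $\Or(L)$-bit numbers costs $\Or(\MM(L))$, and an elementary function costs $\Or(\MM(L)\log L)$~\cite{BZ,HvdH}.

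Consider a fast Fourier transform (FFT), a polynomial product, or an entrywise operation. Suppose that its length, its data and its Lipschitz constant are at most $2^{\Or(L)}$. For any fixed $C$, it can be evaluated to absolute accuracy $2^{-CL}$ with $\Or(L)$ bits; see~\cite[Chapter~24]{Higham} for the FFT. The same holds for a composition of a bounded number of such stages. For these compositions we bound the truncation error and reserve a fixed fraction of the tolerance for rounding. Recursions of unbounded depth are analyzed separately.

We use the following result as a black box.

\begin{theorem}[Approximate factorization {\cite[Theorem~2.1.1]{Pan}, see also \cite{MSW}}]\label{thm:pan}
Let $q$ be a complex polynomial of degree $D$ with leading coefficient $q_D$ and all roots in the closed unit disk. Let $\beta\ge D\log D$. From an approximation of $q$ with relative error $2^{-\Or(\beta)}$, one can compute $y_1,\dots,y_D\in\CC$ such that
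\[
\Bigl\lVert q-q_D\prod_{i=1}^D(y-y_i)\Bigr\rVert_1\le2^{-\beta}\norm q_1,
\]
using $D\beta\polylog\beta$ bit operations and $\Or(\beta)$ bits of precision.
\end{theorem}

This is a backward error statement, and it requires no separation of the roots.

\section{Localized factorization method}\label{sec:method}

Algorithm~\ref{alg:main} outlines the method for a target with a gap. A general target is first multiplied by $1-\epsilon/2$. This rescaling is inexpensive because the gap enters the cost only through its logarithm. The following subsections treat the steps in order.

\begin{algorithm}[htbp]
\caption{Finding symmetric phase factors by localized factorization}
\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Input:} Chebyshev coefficients of $f$, a gap $\eta$, and a tolerance $\epsilon$.
\STATE Form $b$ and $w=1-\abs b^2$.
\STATE Compute the first $\Or(d)$ Fourier coefficients of $\log w$ (Proposition~\ref{prop:log}).
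\STATE Recover the outer factor $a$ (Theorem~\ref{thm:outer}).
\STATE Compute $\Psi'$ from $(a,b)^\top$ by Algorithm~\ref{alg:strip}.
\STATE \textbf{Output:} $\psi_j=(\psi'_j+\psi'_{d-j})/2$ for $j=0,\dots,d$.
\end{algorithmic}
\end{algorithm}

\subsection{Reduction to problems of low degree}

The low Fourier coefficients of $\log w$ are unchanged by a low-pass filter. If the filter is concentrated near the origin, the filtered function at a point depends almost entirely on the values of $w$ on a short arc. On that arc we may replace $w$ by a positive trigonometric polynomial with a short period. After rescaling the variable, this replacement has low degree.

We build the filter and the replacement from a Jackson-type kernel, in the manner of overlap-save filtering. Let $m$ and $N$ be powers of two with $N\ge32m$. Let $w$ be a real trigonometric polynomial of degree at most $N$ with $\eta\le w\le1$. Set
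\[
Q=\frac N{8m}\ge4,\qquad h=\frac\pi{4Q},\qquad\tau=2N\,4^{-m},\qquad
J(t)=\left(\frac{\sin(4Qt)}{8Q\sin(t/2)}\right)^{2m}.
\]
The function $J$ is the $m$-th power of a normalized Fej\'er kernel. It has degree $m(8Q-1)<N$, its Fourier coefficients are nonnegative, and $0\le J\le J(0)=1$. Moreover,
\begin{equation}\label{eq:J}
J(t)\le4^{-m}\quad(h\le\abs t\le\pi),\qquad\wh J(0)\ge\frac1{2N}.
\end{equation}
The first bound uses $\abs{\sin(t/2)}\ge\abs t/\pi$. The second uses $1=\sum_k\wh J(k)\le2N\wh J(0)$. Thus at most a fraction $\tau$ of the integral of $J$ over $[-\pi,\pi]$ lies outside $[-h,h]$.

Define a window $\chi$ and a filter $K$ by
\[
\chi(t)=\frac1{2\pi\wh J(0)}\int_{-4h}^{4h}J(t-s)\ud s,\qquad K(t)=J(t)\sum_{\abs k\le2N}e^{\I kt}.
\]
The window is a nonnegative trigonometric polynomial of degree less than $N$. Since $8hQ=2\pi$,
\begin{equation}\label{eq:chi}
\sum_{r=0}^{Q-1}\chi(t+8hr)=1,\qquad\chi(t)\ge1-\tau\quad(\abs t\le3h).
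\end{equation}
The filter has degree less than $3N$, and $\wh K(k)=\sum_{\abs{l-k}\le2N}\wh J(l)$. Hence
\begin{equation}\label{eq:K}
0\le\wh K(k)\le1,\qquad\wh K(k)=1\quad(\abs k\le N),\qquad\abs{K(t)}\le5NJ(t).
\end{equation}
It follows that
\[
\Lambda(t):=\frac1{2\pi}\int_{-\pi}^\pi K(s)\log w(t-s)\ud s
\]
is a trigonometric polynomial of degree less than $3N$, and that $\wh\Lambda(k)=\ell_k$ for $\abs k\le N$. Unlike $\log w$, it is determined by $8N$ equispaced samples, whatever the value of $\eta$.

For the centers $t_j=4hj$, $0\le j<2Q$, define the \emph{local polynomials} $w_j$ by
\begin{equation}\label{eq:wj}
w_j(Qt)=\sum_{r=0}^{Q-1}\chi(t+8hr)\,w(t_j+t+8hr).
\end{equation}

\begin{lemma}[Localization]\label{lem:localize}
Each $w_j$ is a real trigonometric polynomial of degree less than $16m$ with $\eta\le w_j\le1$. The function
\begin{equation}\label{eq:Lj}
\Lambda_j(t):=\sum_{\abs k<24m}\wh K(Qk)\,\wh{\log w_j}(k)\,e^{\I kQt}
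\end{equation}
satisfies $\abs{\Lambda(t_j+t)-\Lambda_j(t)}\le5N\tau/\eta$ for $\abs t\le2h$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:wj} has degree less than $2N$ and period $2\pi/Q$. All its frequencies are therefore multiples of $Q$, so $w_j$ is well defined and has degree less than $2N/Q=16m$. By \eqref{eq:chi}, each value of $w_j$ is a convex combination of values of $w$. This gives $\eta\le w_j\le1$, and also
\begin{equation}\label{eq:close}
\abs{w_j(Qt)-w(t_j+t)}\le\tau\qquad(\abs t\le3h).
\end{equation}
Since $3N/Q=24m$, the function $\Lambda_j$ is exactly the convolution of $K$ with $\log w_j(Q\,\cdot)$. Thus
\[
\Lambda(t_j+t)-\Lambda_j(t)=\frac1{2\pi}\int_{-\pi}^\pi K(s)\bigl[\log w(t_j+t-s)-\log w_j(Q(t-s))\bigr]\ud s .
\]
Let $\abs t\le2h$. For $\abs s\le h$, the bracket has modulus at most $\tau/\eta$ by \eqref{eq:close}, and $\abs{K(s)}\le5N$. For $\abs s>h$, the bracket has modulus at most $\log(1/\eta)\le1/\eta$, and $\abs{K(s)}\le5N4^{-m}$ by \eqref{eq:J} and \eqref{eq:K}. In both cases the integrand is bounded by $5N\tau/\eta$.
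\end{proof}

\subsection{Efficient evaluation of the outer factor}

The local problems are solved by the following consequence of Theorem~\ref{thm:pan}. Its proof is in Appendix~\ref{app:local}.

\begin{lemma}[Low-degree solver]\label{lem:local}
Let $\nu,\mu\ge1$ be integers. Let $w$ be a real trigonometric polynomial of degree at most $\nu$, with $\Or(\mu)$-bit coefficients and $2^{-\mu}\le w\le2$. The numbers $\wh{\log w}(k)$, $\abs k\le\nu$, can be computed to absolute error $2^{-\mu}$ with $\nu(\nu+\mu)\polylog(\nu+\mu)$ bit operations and $\Or(\mu+\nu\log\nu)$ bits of precision.
\end{lemma}

Applied directly to the original polynomial, this lemma has a cost quadratic in the degree. Algorithm~\ref{alg:log} instead applies it to each $w_j$. The algorithm works on the grid $\mathcal G=\frac{2\pi}{8N}\mathbb Z$, on which $h$ equals $8m$ grid steps.

\begin{algorithm}[htbp]
\caption{Computing the Fourier coefficients of $\log w$}
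\label{alg:log}
\begin{algorithmic}
\STATE \textbf{Input:} The coefficients of $w$, and powers of two $m,N$ with $N\ge32m$.
\STATE Compute $\wh K$ and the values of $w$ and $\chi$ on $\mathcal G$, using FFTs of length $8N$.
\FOR{$j=0,\dots,2Q-1$}
\STATE Evaluate \eqref{eq:wj} at the $64m$ points of $\mathcal G\cap[-4h,4h)$, keeping only $r\equiv-1,0,1\pmod Q$.
\STATE Apply an FFT, keep the modes $\abs k<16m$, and round to a real trigonometric polynomial $\wt w_j$.
\STATE Apply Lemma~\ref{lem:local} to $\wt w_j$ with $\nu=24m$ and $\mu=2m$.
\STATE Insert the result in \eqref{eq:Lj} and evaluate it by an FFT of length $64m$.
\STATE Store the values at $t\in\mathcal G\cap[-2h,2h)$ as approximations of $\Lambda(t_j+t)$.
\ENDFOR
\STATE \textbf{Output:} The discrete Fourier coefficients $\wt\ell_k$, $\abs k\le N$, of the $8N$ stored values.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:log}
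Let $N\ge2$ be a power of two and $\eta,\delta\in(0,1/2]$. Let $w$ be a real trigonometric polynomial of degree at most $N$ with $\eta\le w\le1$, and put $L=\log_2(N/(\eta\delta))$. The coefficients $\ell_k$, $\abs k\le N$, can be computed to absolute error $\delta$ in $\Or(N\MM(L)(\log N+\polylog L))$ bit operations.
\end{proposition}

\begin{proof}
Let $m$ be the least power of two with $4^m\ge64N^3/(\eta\delta)$, so that $m=\Theta(L)$.

If $N<32m$, round the coefficients of $w$ so that $w$ changes by at most $4^{-m}$. This changes $\log w$ by at most $\delta/32$. Lemma~\ref{lem:local} with $\nu=N$ and $\mu=2m$ then gives the result in $Nm\polylog m$ bit operations.

Suppose that $N\ge32m$, and run Algorithm~\ref{alg:log}. For $\abs t\le4h$, the three retained weights in \eqref{eq:wj} add up to the normalized integral of $J$ over $[t-12h,t+12h]$. This is at least $1-\tau$. Each sample of $w_j$, and hence each of its coefficients, is thus obtained with error at most $\tau$. There are fewer than $32m\le N$ coefficients. Allowing for rounding, we get
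\[
\norm{\wt w_j-w_j}_\infty\le2N\tau\le\eta/2 .
\]
Therefore $4^{-m}\le\eta/2\le\wt w_j\le2$ and $\norm{\log\wt w_j-\log w_j}_\infty\le4N\tau/\eta$. Lemma~\ref{lem:local} applies, and it returns each $\wh{\log w_j}(k)$ with error at most $4N\tau/\eta+4^{-m}\le5N\tau/\eta$.

The sum \eqref{eq:Lj} has fewer than $48m\le2N$ terms, and $\abs{\wh K}\le1$. By Lemma~\ref{lem:localize}, each stored value differs from the corresponding value of $\Lambda$ by at most
\[
\frac{10N^2\tau+5N\tau}{\eta}\le\frac{22N^34^{-m}}{\eta}<\frac\delta2 .
\]
The arcs $t_j+[-2h,2h)$ partition the circle, so all $8N$ samples are stored. Each discrete Fourier coefficient is an average of the samples with unimodular weights. Since $\Lambda$ has degree less than $3N$, there is no aliasing. The output error is therefore below $\delta/2$ before rounding, and below $\delta$ with $\Or(m)$-bit arithmetic.

For the cost, sample $J$ and $K$ from their closed forms. Obtain $\chi$ from $\wh\chi(0)=1/Q$ and $\wh\chi(k)=\wh J(k)\sin(4hk)/(\pi k\wh J(0))$. The global work then consists of $\Or(N)$ elementary functions and $\Or(1)$ FFTs of length $8N$. There are $2Q=N/(4m)$ local problems, each costing $m^2\polylog m$ bit operations. Their total cost is $Nm\polylog m$.
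\end{proof}

The series \eqref{eq:outer} may converge slowly on $\TT$. We use the standard remedy of evaluating it on a smaller circle.

\begin{theorem}[Fast spectral factorization]\label{thm:outer}
Let $d\ge2$ and $\eta,\delta\in(0,1/2]$. Let $w$ be a real trigonometric polynomial of degree at most $d$ with $\eta\le w\le1$, and put $L=\log_2(d/(\eta\delta))$. The coefficients of its outer factor can be computed to absolute error $\delta$ in $\Or(d\,\MM(L)(\log d+\polylog L))$ bit operations.
\end{theorem}

\begin{proof}
Let $N$ be the power of two with $2d<N\le4d$. Put $\rho=(\eta\delta/(12N))^2$ and $r=\rho^{1/N}$. Compute $\wt\ell_k$ by Proposition~\ref{prop:log} with tolerance $\rho$, and let $E(z)=\wt\ell_0/2+\sum_{1\le k<N}\wt\ell_kz^k$. We have $1-r\ge(1-\rho)/N\ge1/(2N)$. On $\abs z=r$, equation \eqref{eq:outer} gives
\[
\abs{E(z)-\log a(z)}\le N\rho+\frac{\rho\log(1/\eta)}{1-r}\le\frac{3N\rho}{\eta}\le1 .
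\]
As $\abs a\le1$, it follows that $\abs{e^E-a}\le6N\rho/\eta$ on this circle.

Evaluate $E$ at the points $re^{2\pi\I j/N}$ by an FFT, exponentiate, and transform back. Since $\deg a<N$, this gives $r^ka_k$ with error at most $6N\rho/\eta$. For $k\le d$ we have $r^k\ge\sqrt\rho$. Division by $r^k$ thus gives $a_k$ with error at most $6N\sqrt\rho/\eta=\delta/2$. Finally, $\log(1/\rho)=\Or(L)$, so $\Or(L)$ bits keep the rounding error below $\delta/2$, and the cost is as stated.
\end{proof}

Theorem~\ref{thm:outer} does not require $w$ to be even. It therefore also completes polynomials $b$ with complex coefficients, which is the problem studied in~\cite{BS}.

\subsection{Recovering phase factors from an approximate outer factor}

Algorithm~\ref{alg:strip} is the INLFFT of~\cite{NSYL}, written in terms of angles. The main theorem of~\cite{NiYingStab} is stated for an exactly complementary pair, whereas our pair is only approximately complementary. We therefore give a short direct analysis. As in~\cite{NiYingStab}, errors are added along the recursion tree and converted to errors in the phases only once, at the root.

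\begin{algorithm}[htbp]
\caption{$\mathrm{Strip}(\vv,s)$: divide-and-conquer layer stripping~\cite{NSYL}}
\label{alg:strip}
\begin{algorithmic}
\STATE \textbf{Input:} A vector $\vv$ of two real polynomials of degree less than $s$.
\IF{$s=1$}
\STATE Write $\vv=(\alpha,\beta)^\top$. Set $\psi'=\arctan(\beta/\alpha)$, or $\psi'=\pi/2$ if $\alpha=0$.
\STATE Set $\Psi'=(\psi')$ and $\wt\Theta=R(\psi')S$.
\ELSE
\STATE Set $s_1=\lceil s/2\rceil$, $s_2=s-s_1$, and $\vv^{(1)}=\vv\bmod z^{s_1}$.
\STATE $(\Psi^{(1)},\wt\Theta^{(1)})\leftarrow\mathrm{Strip}(\vv^{(1)},s_1)$.
\STATE Let $\vv^{(2)}$ consist of the terms of degree $0,\dots,s_2-1$ in $z^{-s_1}\adj(\wt\Theta^{(1)})\vv$.
\STATE $(\Psi^{(2)},\wt\Theta^{(2)})\leftarrow\mathrm{Strip}(\vv^{(2)},s_2)$.
\STATE Set $\Psi'=(\Psi^{(1)},\Psi^{(2)})$ and $\wt\Theta=\wt\Theta^{(1)}\wt\Theta^{(2)}$.
\ENDIF
\STATE \textbf{Output:} $\Psi'\in[-\pi/2,\pi/2]^s$ and $\wt\Theta$.
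\end{algorithmic}
\end{algorithm}

Here $\adj$ denotes the adjugate. On $2\times2$ matrices it is linear and preserves the norm. Let $H^2$ be the $\CC^2$-valued Hardy space, and let $P_-$ project onto negative frequencies. For $\vv\in H^2$ and $\Psi'\in\RR^s$, define the \emph{defect}
\[
\Delta(\vv,\Psi'):=\dist\bigl(\vv,\Theta[\Psi']H^2\bigr)=\norm{P_-(\Theta[\Psi']^{-1}\vv)}_2 .
\]
The defect is $1$-Lipschitz in $\vv$. Since $z^s\Theta[\Psi']^{-1}=\adj\Theta[\Psi']$ is a polynomial, we have $z^sH^2\subset\Theta[\Psi']H^2$. Hence the defect depends only on $\vv\bmod z^s$.

\begin{lemma}[The computed defect is small]\label{lem:backward}
Let $\norm\vv_2\le2$ and $0<u\le1/(13n^2)$. With $\Or(\log(n/u))$ bits of precision, $\mathrm{Strip}(\vv,n)$ returns $\Psi'\in[-\pi/2,\pi/2]^n$ with $\Delta(\vv,\Psi')\le13n^2u$. It uses $\Or(n\log^2n)$ arithmetic operations and $\Or(n)$ elementary functions.
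\end{lemma}

\begin{proof}
The operation count follows from FFT multiplication at each node. Choose the precision so that the following holds whenever the input vectors have $L^2$ norm at most $3$ and the matrices have norm at most $2$ on $\TT$. Each polynomial product and each leaf matrix has error at most $u$, uniformly on $\TT$. Each leaf angle lies in $[-\pi/2,\pi/2]$ and has defect $\abs{\beta\cos\psi'-\alpha\sin\psi'}\le u$. The estimates below verify these norm bounds inductively, in the order of execution.

At a node of size $s$, let $\xi=\sup_\TT\norm{\wt\Theta-\Theta[\Psi']}$, and let $\xi_1,\xi_2$ be the same quantities at its children. Unitarity gives $1+\xi\le(1+\xi_1)(1+\xi_2)(1+u)$. Thus $\xi\le(1+u)^{2s-1}-1\le4su$.

Now let $\vv$ denote the input of an internal node, with $\norm\vv_2\le3$, and put $\mathbf y=\Theta[\Psi^{(1)}]^{-1}\vv$. The computed $\vv^{(2)}$ is within $3\cdot4su+u\le13nu$ of the part of $\mathbf y$ of degree $0,\dots,s_2-1$. In particular, the input norm grows by at most $13nu$ per level. There are fewer than $n$ levels below the root, so the norm stays at most $3$.

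Finally, $\norm{P_-\mathbf y}_2=\Delta(\vv^{(1)},\Psi^{(1)})$, and the terms of $\mathbf y$ of degree at least $s_2$ lie in $\Theta[\Psi^{(2)}]H^2$. Therefore
\[
\Delta(\vv,\Psi')=\dist\bigl(\mathbf y,\Theta[\Psi^{(2)}]H^2\bigr)\le\Delta(\vv^{(1)},\Psi^{(1)})+\Delta(\vv^{(2)},\Psi^{(2)})+13nu .
\]
Summing over the $n$ leaves and $n-1$ internal nodes gives $nu+13n(n-1)u\le13n^2u$.
\end{proof}

\begin{lemma}[The defect controls the phase factors]\label{lem:forward}
Let $f$ have gap $\eta$, let $a$ be the outer factor of $1-\abs b^2$, and let $\vv=(a,b)^\top$. For every $\Psi'\in[-\pi/2,\pi/2]^n$,
\[
\norm{\Psi'-\Psi^\star}_\infty\le\frac9\eta\,\Delta(\vv,\Psi').
\]
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(\vv,\Psi')$ and $\sigma=\sqrt2\,\Delta/\eta$. We prove the bound $2\pi\sigma$, which is at most $9\Delta/\eta$. It is trivial for $\sigma>1/2$, so assume $\sigma\le1/2$. Fix $1\le k\le n$, and put $\Theta=\Theta_k[\Psi^\star]$ and $\Theta'=\Theta_k[\Psi']$. As $\Theta_n[\Psi']H^2\subset\Theta'H^2$, we have $\dist(\vv,\Theta'H^2)\le\Delta$.

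We first show that $\Theta'^{-1}\Theta$ is nearly constant. Let $(x,y)^\top$ be a column of $\Theta$. Both this column and $\vv$ are of the form $\Theta$ times a polynomial vector. Hence $ay-bx$ is divisible by $\det\Theta=z^k$. Consider the decomposition
\[
\begin{pmatrix}x\\y\end{pmatrix}=\frac xa\,\vv+\begin{pmatrix}0\\(ay-bx)/a\end{pmatrix}.
\]
Since $a$ has no zeros in the closed disk, the last term lies in $z^kH^2\subset\Theta'H^2$. The function $x/a$ is analytic and bounded by $\eta^{-1/2}$, and multiplication by it preserves $\Theta'H^2$. Each column of $\Theta$ is therefore within $\Delta/\sqrt\eta$ of $\Theta'H^2$.

The matrix $G=\Theta'^{-1}\Theta$ belongs to $\mathrm{SU}(2)$ on $\TT$ and has real coefficients. Thus
\[
G=\begin{pmatrix}p&-q^*\\q&p^*\end{pmatrix}
\]
for real Laurent polynomials $p,q$, with constant terms $p_0,q_0$. Every nonconstant coefficient of $p$ and $q$ appears, up to sign, exactly once in $P_-G$. The column bounds give
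\begin{equation}\label{eq:nearconst}
\norm{p-p_0}_2^2+\norm{q-q_0}_2^2\le2\Delta^2/\eta=\eta\sigma^2 .
\end{equation}

Next we identify the constant. Let $\alpha=\Theta(0)_{11}$ and $\alpha'=\Theta'(0)_{11}$. By \eqref{eq:theta0}, $\alpha\ge a(0)\ge\sqrt\eta$ and $\alpha'\ge0$. Average the first components of the identities
\[
\Theta'e_2=\Theta\,(q^*,p)^\top,\qquad\Theta'e_1=\Theta\,(p^*,-q)^\top
\]
over $\TT$. Using \eqref{eq:theta0} and \eqref{eq:nearconst}, we obtain $\abs{\alpha q_0}\le\sqrt\eta\,\sigma$ and $\abs{\alpha'-\alpha p_0}\le\sqrt\eta\,\sigma$. Hence $\abs{q_0}\le\sigma$ and $p_0\ge-\sigma$. Since $\norm p_2^2+\norm q_2^2=1$, we also have $p_0^2\ge1-2\sigma^2>\sigma^2$. It follows that $p_0>0$, and so $p_0\ge p_0^2\ge1-2\sigma^2$.

On $\TT$ we have $\norm{\Theta-\Theta'}^2=\norm{G-I}^2=2-2\Re p$. The $L^2$ norm of $\norm{\Theta-\Theta'}$ is therefore at most $2\sigma$. This holds for every $k$, and trivially for $k=0$. Since $R(\psi_k)S=\Theta_k^{-1}\Theta_{k+1}$, the triangle inequality gives, for $0\le k\le d$,
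\[
\frac2\pi\abs{\psi'_k-\psi_k^\star}\le2\Bigl\lvert\sin\frac{\psi'_k-\psi^\star_k}2\Bigr\rvert=\norm{R(\psi'_k)-R(\psi^\star_k)}\le4\sigma .\qedhere
\]
\end{proof}

\subsection{Overall complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (ii). One polynomial product gives $w=1-\abs b^2$ to the $\Or(L)$ bits that the next step reads. Apply Theorem~\ref{thm:outer} with $\delta=\eta\epsilon/(40n)$ and take real parts. Round the coefficients of $b$ to the same accuracy. The resulting vector $\wt\vv$ satisfies $\norm{\wt\vv-\vv}_2\le\sqrt{2n}\,\delta\le\eta\epsilon/20$, where $\vv=(a,b)^\top$.

Apply Lemma~\ref{lem:backward} to $\wt\vv$ with $u=\eta\epsilon/(260n^2)$. Then
\[
\Delta(\vv,\Psi')\le\norm{\wt\vv-\vv}_2+\Delta(\wt\vv,\Psi')\le\eta\epsilon/10 .
\]
Lemma~\ref{lem:forward} gives $\norm{\Psi'-\Psi^\star}_\infty\le\epsilon$. As $\Psi^\star$ is symmetric, the final averaging does not increase this error. The two stages together cost $\Or(\mathsf T(d,L))$. Lemma~\ref{lem:local} is called only with $\nu,\mu=\Or(L)$, which gives the claim on precision.

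For (i), the polynomial $(1-\epsilon/2)f$ has gap $\epsilon/2$ and is within $\epsilon/2$ of $f$. Apply (ii) to it with tolerance $\epsilon/(2n)$, and use \eqref{eq:lip}. The resulting value of $L$ is $\Or(\log(d/\epsilon))$.

For the lower bound, the targets form the unit ball of a real normed space of dimension $\wt d$. By comparing volumes, at least $\epsilon^{-\wt d}$ balls of radius $\epsilon$ are needed to cover it. An algorithm for (i) must therefore have at least $\epsilon^{-\wt d}$ distinct outputs. There are fewer than $2^{s+1}$ binary strings of length at most $s$, which proves the claim.
\end{proof}

Pan's algorithm is needed only for the nearly linear dependence on $L$. Any method that solves the problem in Theorem~\ref{thm:pan} in time polynomial in $D$ and $\beta$ gives a total cost of $d\polylog(d/\epsilon)$ in (i).

\section{Breakdown of Newton's method}\label{sec:newton}

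We now show that the method of~\cite{Newton} does not converge for all targets. Let $d$ be even. The reduced phase factors $\Phi$ and the map $F$ are defined by
\[
\Psi=(\phi_{\wt d-1},\dots,\phi_1,2\phi_0,\phi_1,\dots,\phi_{\wt d-1}),\qquad g(x,\Phi):=g(x,\Psi)=\sum_{k<\wt d}F_k(\Phi)T_{2k}(x).
\]
For $f=\sum_kc_kT_{2k}$, Newton's method starts from $\Phi^0=\mathbf0$ and solves
\begin{equation}\label{eq:newton}
DF(\Phi^t)(\Phi^{t+1}-\Phi^t)=c-F(\Phi^t).
\end{equation}
Since $F(\mathbf0)=0$ and $DF(\mathbf0)=2I$, the first iterate is $\Phi^1=c/2$.

\begin{theorem}[Breakdown for targets of arbitrarily small norm]\label{thm:newton}
For every $\delta\in(0,1)$ there is an even target polynomial $f$ with $\norm f_\infty\le\delta$ such that $DF(\Phi^1)$ is singular and \eqref{eq:newton} has no solution for $t=1$. Moreover, for every $C>0$ there is a neighborhood of $c$ in $\RR^{\wt d}$ in which the second Newton step either does not exist or has Euclidean length greater than $C$.
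\end{theorem}

The idea is to make $g(x_0,c/2)=1$ at one point $x_0$, although $f$ is uniformly small. We choose a sequence of small rotations whose effects on $f$ cancel, but whose effects on $g$ add up, as in a spin echo. We then place these rotations in widely separated frequency blocks, as in classical constructions of divergent Fourier series.

\begin{proof}
\emph{Rotations at one point.} Let $x_0=\cos(\pi/4)$. We use the real representation from~\cite{Newton}. The symmetric product is built by $U_0=e^{2\I\phi_0Z}$ and $U_k=e^{\I\phi_kZ}WU_{k-1}We^{\I\phi_kZ}$. Write $U_k=v_1I+\I v_2Z+\I v_3X$ and $V_k=(v_1,v_2,v_3)^\top$. At $x_0$, multiplication by $W$ on both sides rotates $(v_1,v_3)$ by $\pi/2$. Multiplication by $e^{\I\phi Z}$ on both sides rotates $(v_1,v_2)$ by $2\phi$. Thus $V_0=A(2\phi_0)e_1$ and $V_k=A(2\phi_k)\Omega V_{k-1}$, where
\[
A(\gamma)=\begin{pmatrix}\cos\gamma&-\sin\gamma&0\\ \sin\gamma&\cos\gamma&0\\0&0&1\end{pmatrix},\qquad
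\Omega=\begin{pmatrix}0&0&-1\\0&1&0\\1&0&0\end{pmatrix}.
\]
Put $B(\gamma)=\Omega^{-1}A(\gamma)\Omega$, which is a rotation about $e_1$. Since $\Omega^2=\diag(-1,1,-1)$,
\begin{equation}\label{eq:frame}
\Omega^{-k}A(\gamma)\Omega^k=\begin{cases}A((-1)^j\gamma),&k=2j,\\B((-1)^j\gamma),&k=2j+1.\end{cases}
\end{equation}
For $\Phi=c/2$, the vector $\Omega^{-k}V_k$ is obtained from $e_1$ by applying the rotations \eqref{eq:frame} with angles $c_0,\dots,c_k$ in this order. As $\Omega$ fixes $e_2$, the second component of the final vector is $g(x_0,c/2)$.

\emph{A sequence of small rotations.} Choose an integer $P\ge3\pi/(4\delta)$ and let $\gamma=\pi/(4P)$. One cycle consists of $A(\gamma)$, then $4P$ copies of $B(\gamma)$, then $A(-\gamma)$, then $4P$ copies of $B(-\gamma)$. Because $B(\pm\pi)=\diag(1,-1,-1)$, its product is
\[
B(-\pi)A(-\gamma)B(\pi)A(\gamma)=A(2\gamma).
\]
Hence $P$ cycles give $A(\pi/2)$, which maps $e_1$ to $e_2$. Number these $M=P(8P+2)$ rotations by $i=1,\dots,M$ in the order of application. Let $\gamma_i\in\{\pm\gamma\}$ be the $i$-th angle, and put $r_i=0$ for type $A$ and $r_i=1$ for type $B$. Then
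\begin{equation}\label{eq:partial}
\sum_{i\le i_0,\ r_i=0}\gamma_i\in\{0,\gamma\}\qquad\text{for every }i_0 .
\end{equation}

\emph{The target.} Let $\lambda=3M$ and $N_i=\lambda^{2i}$. Define
\[
c_{2j+r_i}=\frac{(-1)^j\gamma_i}{N_i}\qquad(N_i\le j<2N_i,\quad1\le i\le M),
\]
and set all other coefficients to zero. The degree of $f=\sum_kc_kT_{2k}$ is $d=8N_M-2$. The blocks are disjoint and ordered by $i$. By \eqref{eq:frame}, the rotations in block $i$ share an axis, and their product is the $i$-th rotation of our sequence. Therefore $g(x_0,c/2)=1$.

\emph{The norm of the target.} With $\zeta=e^{2\I\theta}$,
\[
f(\cos\theta)=\sum_{i=1}^M\gamma_i\Re\bigl[\zeta^{r_i}p_i\bigr],\qquad p_i=\frac1{N_i}\sum_{j=N_i}^{2N_i-1}(-\zeta^2)^j .
\]
Let $s=\abs{1+\zeta^2}=2\abs{\Re\zeta}$. Then $\abs{p_i}\le1$ and $\abs{p_i-1}\le2N_is$. Summing the geometric series also gives $\abs{p_i}\le2/(N_is)$ when $s>0$.

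The indices with $N_is\le1/\lambda$ form an initial segment. For these indices, $\Re[\zeta^{r_i}p_i]$ is within $2/\lambda$ of $1$ if $r_i=0$, and has modulus at most $s/2+2/\lambda\le3/\lambda$ if $r_i=1$. For the indices with $N_is\ge\lambda$, we have $\abs{p_i}\le2/\lambda$. At most one index belongs to neither class, since $N_{i+1}/N_i=\lambda^2$. Using \eqref{eq:partial}, we conclude that
\[
\abs{f(\cos\theta)}\le\gamma+\gamma+\frac{3M\gamma}{\lambda}=3\gamma\le\delta .
\]

\emph{The Newton system.} Let $y=(T_{2k}(x_0))_{k<\wt d}$, so that $y^\top F(\Phi)=g(x_0,\Phi)\le1$ for all $\Phi$. Equality holds at $\Phi^1=c/2$, so the gradient vanishes there. This gives
\[
y^\top DF(\Phi^1)=0,\qquad y^\top\bigl(c-F(\Phi^1)\bigr)=f(x_0)-1\ne0 .
\]
Hence $DF(\Phi^1)$ is singular and \eqref{eq:newton} is inconsistent. For another coefficient vector $c'$, any second step $\mathbf s$ satisfies
\[
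\abs{y^\top(c'-F(c'/2))}\le\norm{DF(c'/2)^\top y}\,\norm{\mathbf s}.
\]
As $c'\to c$, the left side tends to $1-f(x_0)>0$, and $\norm{DF(c'/2)^\top y}$ tends to $0$. This proves the last assertion.
\end{proof}

These targets have enormous degree, and we do not claim that exact breakdown occurs on a set of positive measure. The theorem is therefore consistent with the experiments in~\cite{Newton}. It does show that no bound on $\norm f_\infty$ that is independent of $d$ can guarantee convergence. It is also consistent with the $\ell^1$ theory, since $\norm c_1=M\gamma>2\pi P$.

\section{Conclusion}

Symmetric phase factors can be found for every target polynomial at a bit cost that is nearly linear in the size of the output. Up to logarithmic factors, the fully-coherent regime is thus no harder than any other. The reason is that the filtered logarithm of $1-f^2$ is a local quantity, so its near-singularities can be resolved within independent problems of low degree. In contrast, Newton's method from the zero initial guess can fail even far from the fully-coherent regime.

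Our results are theoretical. We have not optimized the constants or implemented the algorithm, and its performance in double precision with a practical root finder remains to be tested. It is also open whether Newton's method converges for almost every target, and whether a safeguarded version converges for all targets in $\polylog(d/\epsilon)$ iterations.

\appendix

\section{Details about the low-degree solver}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $D=2\nu$ and $p(z)=\sum_{\abs k\le\nu}\wh w(k)z^{k+\nu}$, so that $\abs{p(e^{\I t})}=w(t)$. Let $P$ be the power of two with $D<P\le2D$. We work with $\Or(\beta)$ bits, where $\beta=\Theta(\mu+D\log D)$ is fixed below.

\emph{Moving the roots into the unit disk.} Positivity gives $\abs{\wh w(k)}\le\wh w(0)$, so $\norm p_1\le2D\,\wh w(0)\le4D$. The average of $\abs p$ over the $P$-th roots of unity is $\wh w(0)\ge2^{-\mu}$. One FFT therefore finds such a root $z_0$ with
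\[
\abs{p(z_0)}\ge\frac{\wh w(0)}2\ge\frac{\norm p_1}{4D}.
\]
Let $\rho=1/(16D^2)$. On the disk $\abs{z-z_0}\le\rho$ we have $\abs{p'}\le2D\norm p_1$, and hence $\abs{p(z)-p(z_0)}\le\norm p_1/(8D)$. Thus $p$ has no zeros in this disk. The polynomial
\[
q(y)=y^Dp(z_0+\rho/y)=\sum_{k=0}^D\frac{\rho^kp^{(k)}(z_0)}{k!}\,y^{D-k}
\]
has degree exactly $D$, leading coefficient $p(z_0)$, and all roots in the unit disk. Also $\norm q_1\le(1+\rho)^D\norm p_1\le2\norm p_1$. Its coefficients come from the single convolution
\[
p^{(k)}(z_0)=\sum_{j\ge k}(j!\,p_j)\,\frac{z_0^{j-k}}{(j-k)!},
\]
whose data have modulus at most $2^{\Or(\beta)}$.

\emph{Factorization.} Apply Theorem~\ref{thm:pan} to $q$, and set
\[
\wt p(z)=p(z_0)\prod_{i=1}^D\Bigl(1-y_i\,\frac{z-z_0}{\rho}\Bigr).
\]
Since $p(z)=((z-z_0)/\rho)^Dq(\rho/(z-z_0))$, on $\TT$ we have
\[
\abs{p-\wt p}\le(2/\rho)^D2^{-\beta}\norm q_1\le8D\,(32D^2)^D\,2^{-\beta}.
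\]
Let $\beta$ be the least integer for which the right side is at most $2^{-2\mu-4}$. Then $\beta\ge D\log D$, as required.

The roots of a monic polynomial are bounded by its coefficient norm, so $\abs{y_i}\le2\norm q_1/\abs{p(z_0)}\le16D$. Each linear factor of $\wt p$ thus has coefficients of size $\Or(D^3)$. Round these coefficients to $\Or(\beta)$ bits, and write the rounded factors as $\alpha_i+\alpha_i'z$. We keep the name $\wt p$ for $p(z_0)\prod_i(\alpha_i+\alpha_i'z)$. With enough bits, $\abs{p-\wt p}\le2^{-2\mu-3}$ on $\TT$. Since $w\ge2^{-\mu}$,
\begin{equation}\label{eq:logerr}
\bigl\lvert\log\abs{\wt p(e^{\I t})}-\log w(t)\bigr\rvert\le2^{-\mu-2}.
\end{equation}

\emph{Fourier coefficients.} Put $s_i=\max(\abs{\alpha_i},\abs{\alpha_i'})$. Each factor equals $1$ at $z_0$ before rounding, so $s_i\ge1/3$. Define
\[
\xi_i=\begin{cases}-\alpha_i'/\alpha_i,&\abs{\alpha_i'}\le\abs{\alpha_i},\\[2pt]-\overline{\alpha_i}/\overline{\alpha_i'},&\text{otherwise}.\end{cases}
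\]
The comparison is exact because the coefficients are dyadic. We have $\abs{\xi_i}\le1$, and $\abs{\alpha_i+\alpha_i'z}=s_i\abs{1-\xi_iz}$ on $\TT$. In fact $\abs{\xi_i}<1$, because $\wt p$ has no zeros on $\TT$. Expanding the logarithms gives
\[
\log\abs{\wt p(z)}=\log\abs{p(z_0)}+\sum_{i=1}^D\log s_i-\Re\sum_{k\ge1}\frac{\sigma_k}kz^k\quad(z\in\TT),\qquad\sigma_k=\sum_{i=1}^D\xi_i^k .
\]
The zeroth Fourier coefficient is thus a sum of $D+1$ logarithms. For $k\ge1$, the $k$-th coefficient is $-\sigma_k/(2k)$, and negative indices follow by conjugation.

\emph{Power sums.} Form $\Pi(z)=\prod_i(1-\xi_iz)$ by a balanced product tree. A product of at most $2^j$ factors has coefficient norm at most $2^{2^j}$. Level $j$ therefore amplifies errors by at most $2^{\Or(2^j)}$, and the whole tree amplifies them by at most $2^{\Or(D)}$. Hence $\Or(\beta)$ bits suffice. We have
\[
-\frac{z\Pi'(z)}{\Pi(z)}=\sum_{k\ge1}\sigma_kz^k,\qquad\abs{\sigma_k}\le D .
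\]
Let $r\le1/2$ be the largest power of two with $2Dr^P\le2^{-\mu-2}$. Evaluate this quotient at the points $re^{2\pi\I j/P}$ by FFTs, transform back, and divide the $k$-th coefficient by $r^k$. For $1\le k\le\nu$, the result is $\sigma_k+\sum_{l\ge1}\sigma_{k+lP}r^{lP}$, which is within $2Dr^P\le2^{-\mu-2}$ of $\sigma_k$. All divisors are at least $2^{-\Or(\beta)}$, because $\abs\Pi\ge2^{-D}$ on $\abs z=r$ and $r^{-P}=2^{\Or(\mu+D)}$. Together with \eqref{eq:logerr}, the truncation error is at most $2^{-\mu-1}$. The other half of the tolerance covers rounding.

Apart from one call to Theorem~\ref{thm:pan}, we used $\Or(D\log^2D)$ arithmetic operations and $\Or(D)$ elementary functions on $\Or(\beta)$-bit numbers. The total is $D\beta\polylog\beta$, which is at most $\nu(\nu+\mu)\polylog(\nu+\mu)$ bit operations.
\end{proof}

\end{document}
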